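\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\mm{{\mathfrak m}}
\def\aaa{{\mathfrak a}}
\def\OO{{\mathcal O}}
\def\QQ{{\mathcal Q}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\hn{\mathop{\rm HN}\nolimits}
\def\hnt{\mathop{\rm HNT}\nolimits}
\def\HOM{\mathop{\rm Hom}\nolimits}
\def\EXT{\mathop{\rm Ext}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}
\def\depth{\mathop{\rm depth}\nolimits}
\let\ov\overline

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\rem{\refstepcounter{theorem}\medskip\noindent{\bf Remark \thetheorem}\quad}
\def\exam{\refstepcounter{theorem}\medskip\noindent{\bf Example \thetheorem}\quad}
\def\pf{\noindent{\bf Proof}\quad}
\def\epf{\hfill$\Box$\bigskip}
\def\sect#1{\bigskip\bigskip\noindent{\large\bf #1}\par\nobreak\medskip}

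\begin{document}

\baselineskip=16pt

\centerline{\Large\bf Schematic Harder-Narasimhan Stratification}
\smallskip
\centerline{\Large\bf Modulo Sheaves of Small Dimension}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nitsure proved that the Harder-Narasimhan strata of a flat family of pure
sheaves, in the sense of Gieseker semistability, are locally closed subschemes
with a universal property. We extend this to every coherent sheaf on a projective
family, with no flatness or purity assumption, and to every notion of
semistability obtained by ignoring the terms of degree $<e$ in the Hilbert
polynomial. This includes slope semistability. The relative Harder-Narasimhan
filtrations are required to exist only outside a closed subset whose fibers have
dimension $<e$.

The main step is the construction of a Quot scheme for quotients which are defined
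and flat only outside such a subset. It is separated and of finite type over the base.

It follows that sheaves of a fixed Harder-Narasimhan type, in any of these senses,
form an algebraic stack. For slope semistability this stack can be non-reduced,
already for rank $2$ bundles on the plane.
\end{abstract}

\centerline{2020 Math. Subj. Class. : 14D20, 14D23, 14C05, 14F06.}

\sect{1. Introduction}

Consider a coherent sheaf $E$ on a projective scheme $X$ over a locally
noetherian base $S$, and fix a relatively ample line bundle $\OO_X(1)$.
When $E$ is flat over $S$ with pure-dimensional fibers $E_s$, Nitsure
[Ni 2, Theorem 5] showed that the points where $E_s$ has a given
Gieseker Harder-Narasimhan (HN) type form a locally closed subscheme of $S$,
universal for the existence of a relative HN filtration with flat graded pieces.
The stratification first studied by Shatz [Sh] is the one by slope HN type.
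For it the same statement is false, because the HN filtrations of the fibers
along a stratum need not form a flat family (Example \ref{jump}).
Slope semistability does not see codimension $2$, and so one should not ask
for flatness there.

Fix an integer $e\ge 0$. We call an open subset of $X_T=X\times_ST$ big if the
fibers of its complement have dimension $<e$, and we define semistability
by means of the terms of degree $\ge e$ of the Hilbert polynomial.
For pure sheaves of dimension $d$ this is Gieseker semistability when $e=0$,
slope semistability when $e=d-1$, and in general semistability in the
quotient category $Coh_{d,e}$ of [Hu-Le, 1.6].

We prove that for {\it every} $e$ and {\it every} coherent sheaf $E$ on $X$, each
level set of the HN type is a locally closed subscheme $S^{\tau}(E)$ of $S$,
such that a morphism $T\to S$ factors via $S^{\tau}(E)$ exactly when $E_T$ has a
relative HN filtration of type $\tau$ on some big open subset of $X_T$
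(Theorem \ref{main}). The sheaf need not be flat or pure, and there is no
condition on the fibers of $X$ or on the characteristic. Nitsure's theorem is the
case where $e=0$ and $E$ is flat and pure. We also characterize the artinian points
of $S^{\tau}(E)$ by Hilbert polynomials alone (Proposition \ref{numerical}).

Big open sets are not proper, their cohomology can be infinite-dimensional, and
they vary with the filtration. So Grothendieck's Quot scheme, on which the proof in
[Ni 2] rests, is no longer enough. Most of our work goes into showing that flat
quotients defined on big open sets, with no associated points of dimension $e$
in their fibers, are represented by a separated scheme of finite type
(Theorem \ref{quot}). Once this is known, we can follow the induction of [Ni 2].

The closest earlier work is due to Gurjar and Nitsure [G-N 2], [G-N 3]. They
construct slope HN strata for principal bundles, in particular vector bundles, on
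smooth projective families over a field. Their relative reductions live on big open
sets, but carry the extra requirement that a certain line bundle prolongs to all of
$X_T$. We make no such requirement, and even for vector bundles on $\PP^2$ the
resulting strata are different schemes from theirs (Example \ref{plane}).
In the Gieseker case, the theorem of [Ni 2] was extended to $\Lambda$-modules in
[G-N 1] and to flat families of non-pure sheaves by Hoskins [Ho], and
Halpern-Leistner [H] gave a general theory of such stratifications. In these works
the filtrations are flat on the whole of $X_T$. For other semistability notions
defined by ample classes, M\'egy, Pavel and Toma [M-P-T] construct, after modifying an
integral base, filtrations which are HN filtrations on the general fiber.

The construction of the Quot scheme uses Grothendieck's method [SGA 2] of recovering a
sheaf from the formal neighbourhood of a complete intersection, together with the
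usual description of the liftings of a quotient across a thickening (see for example
[O-S]). Families which are flat only outside a small set are studied by Koll\'ar in
[Ko 2], and Lemma \ref{artin} and Remark \ref{domain} below are close to his flatness
criteria [Ko 1].

Section 2 sets up HN filtrations modulo sheaves of dimension $<e$. Section 3 treats
flattening and Quot schemes on big open sets. The main theorem is proved in
Section 4, which ends with three examples; the last shows that ampleness of $\OO_X(1)$
cannot be weakened to nefness. Section 5 gives the consequence for stacks.

\sect{2. The Harder-Narasimhan filtration modulo dimension $<e$}

We keep $X$, $S$, $\OO_X(1)$ and $e$ as above. All $S$-schemes $T$ are locally
noetherian unless the contrary is stated. For a point $x$ of a fiber $X_t$, we write
$\dim x$ for the dimension of its closure in $X_t$. Thus an open set $U\subset X_T$ is
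{\bf big} if it contains every $x$ with $\dim x\ge e$. For $e=0$ this means $U=X_T$.

\rem\label{big}
Bigness is preserved by base change and by finite intersections. If $U_t$ is big in
$X_t$, then $U$ is big over a neighbourhood of $t$, by semicontinuity of fiber
dimension for proper morphisms. An open subset of $\PP^N_T$ which contains the common
zeros of $e$ forms of positive degree is big.

\medskip

Order the field $\Q(\lambda)$ by putting $u>0$ if $u(m)>0$ for $m\gg0$. Let $F$ be a
coherent sheaf on a big open subset of a polarized projective scheme over a field.
Take the Hilbert polynomial of a coherent extension of $F$, and delete its terms of degree
$<e$. The result $P_e(F)$ is independent of the extension and additive in $F$. We have
$P_e(F)\ge0$, with equality exactly when $F$ vanishes on a big open set, in which case we
call $F$ {\bf negligible}.

The {\bf slope} of a polynomial $f>0$ is
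$$\mu(f)=-f'/f\in\Q(\lambda),$$
where $f'$ is the derivative. We have $\mu(f)>\mu(g)$ if and only if $f/g$ is eventually
strictly decreasing. This means that either $\deg f<\deg g$, or the degrees are equal and
the monic multiple of $f$ exceeds that of $g$. So $\mu$ expresses Rudakov's ordering
[Ru], which is also used in [Ho]. If $F$ is not negligible we put $\mu(F)=\mu(P_e(F))$,
and we call $F$ {\bf semistable} if $\mu(F')\le\mu(F)$ for all non-negligible
$F'\subset F$. A semistable sheaf with $\deg P_e(F)>e$ has no associated point of
dimension $e$, as such a point would give a subsheaf of larger slope.

Let $\hnt_e$ be the set of finite, possibly empty, sequences $\tau=(f_1,\ldots,f_\ell)$ of
positive polynomials without terms of degree $<e$, such that
$\mu(f_1)>\ldots>\mu(f_\ell)$. Note that $\deg f_i>e$ for $i\ge2$.
An {\bf HN filtration} of $F$ of type $\tau$ is a filtration
$0=F_0\subset\ldots\subset F_\ell=F|_U$ on a big open set $U$, with $F_i/F_{i-1}$ semistable
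and $P_e(F_i/F_{i-1})=f_i$. (In [Ni 2] the type is recorded by the partial sums of the $f_i$.)

To obtain such a filtration, filter a coherent extension of $F$ by the dimension of
supports, and refine by the Gieseker HN filtrations of the pure graded pieces
[Hu-Le, 1.1.4, 1.3.4]. Then remove the supports of the negligible pieces, and merge
consecutive pieces whose polynomials $P_e$ have equal slope. By the usual argument, the
result is unique up to shrinking $U$. Its type is denoted by $\hn(F)$, and the $\mu(f_i)$
are called the slopes of $F$. If all slopes of $F$ exceed all slopes of $G$, then any
homomorphism $F\to G$ has negligible image.

\rem\label{extremal}
For $a\in\Q(\lambda)$ consider the additive function $w_a(f)=-f'-af$, which equals
$(\mu(f)-a)f$ for $f>0$. Put $w_a(F)=w_a(P_e(F))$ and
$$m_a(\tau)=\sum_i\max(0,w_a(f_i)).$$
Let $F$ have type $\tau$. Intersecting a subsheaf $F'$ with the HN filtration shows that
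$w_a(F')\le m_a(\tau)$. Equality holds for the last step $F_i$ all of whose slopes are
$>a$. If $a$ is not a slope of $F$, then equality forces $F'=F_i$ on a big open set.
The function $a\mapsto m_a(\tau)$ is piecewise linear, and its derivative jumps by $f_i$ at
$\mu(f_i)$, so it determines $\tau$. Hence we get a {\bf partial order} on the types with a
given sum $\sum f_i$, by putting $\sigma\le\tau$ if $m_a(\sigma)\le m_a(\tau)$ for all $a$.

\rem\label{constructible}
The filtration by dimension and the Gieseker HN filtration commute with field extensions
[Hu-Le, 1.3.7], so $\hn(F)$ is unchanged by them. If $E$ is coherent on $X$ and $S$ is
noetherian, then $s\mapsto\hn(E_s)$ takes finitely many values and has constructible level
sets. Indeed, for $S$ integral, spread out the refined filtration of the generic fiber.
Over a dense open set its graded pieces are flat, and they have Gieseker semistable fibers
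because this is an open condition in flat families [Hu-Le, 2.3.1]. Now use noetherian
induction.

\begin{lemma}\label{semicontinuity}
Let $E$ be coherent on $X$, with $P_e(E_s)=f_1+\ldots+f_\ell$ for all $s\in S$, where
$\tau=(f_1,\ldots,f_\ell)\in\hnt_e$. Then the set of $s$ with $\hn(E_s)\le\tau$ is open.
\end{lemma}

\pf By Remark \ref{constructible} it is enough to show that $\hn(E_\eta)\le\hn(E_0)$ when
$S$ is the spectrum of a discrete valuation ring, with generic point $\eta$ and closed point
$0$. Given $F\subset E_\eta$, extend $E_\eta/F$ to an $S$-flat quotient $Q$ of $E$. Since
$P_e(E_0)=P_e(E_\eta)$, the kernel of $E_0\to Q_0$ has the same polynomial $P_e$ as $F$.
The inequality follows from Remark \ref{extremal}. \epf

\begin{lemma}\label{last}
Let $\hn(F)\le\tau=(f_1,\ldots,f_\ell)$ with $\ell\ge2$, and let $0\to K\to F\to Q\to0$ be
exact with $P_e(Q)=f_\ell$. Then $Q$ is semistable, and all slopes of $K$ are
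$\ge\mu(f_{\ell-1})$.
\end{lemma}

\pf If $\mu(f_\ell)<a<\mu(f_{\ell-1})$, then $w_a(K)=m_a(\tau)\ge m_a(\hn(F))$. So $K$
maximizes $w_a$ among the subsheaves of $F$. Hence $w_a\le0$ on subsheaves of $Q$, and
$w_a\ge0$ on quotients of $K$. Letting $a$ range over the interval gives both claims. \epf

\sect{3. Flattening and Quot schemes on big open sets}

We use the following standard facts. The first three concern coherent sheaves on a
projective scheme over a noetherian base, and are proved in [Ni 1].

\medskip

\noindent(A) The flat quotients of a given sheaf with a given Hilbert polynomial are
represented by a projective scheme over the base.

\noindent(B) The condition that the pullback of a given sheaf is flat with a given
Hilbert polynomial is represented by a locally closed subscheme of the base.

\noindent(C) If $G$ is flat over the base, then $T\mapsto\HOM(F_T,G_T)$ is represented by a
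linear scheme, that is, the spectrum of the symmetric algebra of a coherent sheaf.

\noindent(D) Let $Q$ be a coherent sheaf on an open subset of $X_T$. The set where $Q$ is
$T$-flat is open. Suppose that $Q$ is $T$-flat at $x\in X_t$, and that functions
$g_1,\ldots,g_e$ vanishing at $x$ form a regular sequence on $(Q_t)_x$. Then they form a regular
sequence on $Q_x$, the quotient of $Q_x$ by them is $T$-flat, and the hypothesis also holds at
all nearby common zeros of the $g_i$ [EGA, IV 11.1.1, 11.3.8].

\medskip

By convention the zero module has infinite depth, and every sequence is regular on it.
We write $\Delta_cf(\lambda)=f(\lambda)-f(\lambda-c)$. For $c>0$ the kernel of $\Delta_c^e$
consists of the polynomials of degree $<e$.

In this section $E$ is any coherent sheaf on $X$, and $f$ is a polynomial without terms of degree
$<e$. The statements to be proved are local on $S$. We may also replace $\OO_X(1)$ by a power, which
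only rescales $\lambda$, and push $E$ forward under a closed embedding. So {\it in the proofs we
assume that $S=\spec R$ and $X=\PP^N_R$.}

\begin{proposition}\label{flattening}
There is a locally closed subscheme $S_f\subset S$ such that $T\to S$ factors via $S_f$ if and only
if $E_T$ is $T$-flat on a big open set and $P_e(E_t)=f$ for all $t\in T$. If $E$ is flat on a big
open set, then $P_e(E_s)$ is locally constant.
\end{proposition}

\pf Let $G=\spec R[u_{ij}]$ be the space of $e$-tuples of linear forms $g_i=\sum_ju_{ij}x_j$, and let
$\Lambda\subset\PP^N_G$ be their common zero scheme. The projection $p:\Lambda\to\PP^N_R$ is a vector
bundle. Put $F=p^*E$. For $t\in T$ let $\gamma_t$ be the generic point of $G_t$. Over $k(\gamma_t)$ the
$g_i$ are generic forms, so they are a regular sequence on the pullback of $E_t$, and $F$ has Hilbert
polynomial $\Delta_1^eP_e(E_t)$ at $\gamma_t$.

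We claim that $E_T$ is $T$-flat at all $x\in X_t$ with $\dim x\ge e$ if and only if $F_T$ is $G_T$-flat
at all points over $\gamma_t$. The direct implication follows from (D), since $e$ generic hyperplanes
have no common point on a given closed set of dimension $<e$. Conversely, let $\dim x\ge e$. The inverse
image under $p$ of the closure of $x$ in $X_t$ is irreducible and maps onto $G_t$, so its generic point
lies over both $x$ and $\gamma_t$. The sheaf $F_T$ is $T$-flat at this point. As $p$ is flat, $E_T$ is
$T$-flat at $x$.

Apply (B) to $F$ and the polynomial $\Delta_1^ef$. Write the resulting subscheme of $G$ as
$G^\circ\cap V(\aaa)$, with $G^\circ$ open and $\aaa\subset R[u_{ij}]$ an ideal. By the claim, the
condition on $T$ is that for each $t$, the point $\gamma_t$ maps into $G^\circ$ and $\aaa$ vanishes in
$\OO_{G_T,\gamma_t}$. The first part says that $T$ maps into the image of $G^\circ$ in $S$, which is open.
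A polynomial with a unit coefficient is not a zero-divisor, so $\OO_{T,t}[u_{ij}]$ embeds in
$\OO_{G_T,\gamma_t}$. Hence the second part says that all coefficients of elements of $\aaa$ vanish on $T$.
This defines $S_f$.

If $E$ is flat on a big open set, then $F$ is flat, with constant Hilbert polynomial, over a neighbourhood
of each $\gamma_s$. This neighbourhood contains $\gamma_{s'}$ for all $s'$ near $s$, which gives the last
assertion. \epf

\begin{lemma}\label{shrink}
Let $Q$ be a $T$-flat coherent sheaf on an open set $U\subset X_T$. Then the set
$$W(Q)=\{x\in U\;:\;\depth\,(Q_t)_x+\dim x>e,\mbox{ where }x\mapsto t\}$$
is open, and its formation commutes with base change. If $U$ is big and no $Q_t$ has an associated point
of dimension $e$, then $W(Q)$ is big.
\end{lemma}

\pf By the Auslander-Buchsbaum formula on $\PP^N_t$, the inequality says that $(Q_t)_x$ has projective
dimension $<N-e$. This is insensitive to field extensions. By flatness it is equivalent to the same bound
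for $Q_x$ on $\PP^N_T$, which is an open condition. The inequality is automatic if $\dim x>e$, and for
$\dim x=e$ it says that $x$ is not associated to $Q_t$. \epf

Consider pairs $(U,Q)$, where $U\subset X_T$ is big and $Q$ is a $T$-flat coherent quotient of $E_T|_U$,
such that each $Q_t$ has $P_e(Q_t)=f$ and has no associated point of dimension $e$. Two pairs are equivalent
if the quotients agree on a smaller big open set. Let $\QQ_e^f(T)$ be the set of equivalence classes. It is
a contravariant functor of $T$.

\begin{theorem}\label{quot}
{\bf (Quot scheme modulo dimension $<e$)}
For any coherent sheaf $E$ on $X$, the functor $\QQ_e^f$ is represented by a scheme $Quot_e^f(E)$ which is
separated and of finite type over $S$.
\end{theorem}

The proof needs some preparation. Call a pair $(U,Q)$ {\bf admissible} if $W(Q)=U$. By Lemma \ref{shrink},
each class has an admissible representative, and pullbacks of admissible pairs are admissible. The associated
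points of a flat sheaf are associated points of its fibers [EGA, IV 3.3.1]. So for an admissible pair they lie
in every big open set. It follows that {\it equivalent admissible pairs $(U,Q)$ and $(U',Q')$ agree on all of
$U\cap U'$.} In particular $\QQ_e^f$ is a Zariski sheaf, and each class $q$ has a largest admissible
representative, whose domain we denote by $U(q)$.

For the same reason, the image $Q^\natural$ of $E_T\to j_*Q$, where $j$ is the inclusion of $U$ in $X_T$, is the
same for all admissible representatives. The set $U(q)$ consists of the points where $Q^\natural$ is $T$-flat
and satisfies the inequality of Lemma \ref{shrink}. As $j_*$ commutes with flat base change,
{\it $U(q)$ commutes with flat base change.}

\begin{lemma}\label{artin}
Let $T=\spec A$ be artinian local with closed point $t$, and let $q\in\QQ_e^f(T)$. Then $U(q)=U(q_t)$ as sets.
\end{lemma}

\pf Let $(U,Q)$ and $(U',Q')$ be the largest admissible representatives of $q$ and $q_t$, and let $j:U\to U'$
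be the inclusion. Points of $U'-U$ have dimension $<e$, so $Q'$ has depth $\ge2$ there. Hence $Q'=j_*Q_t$.
The functor $L\mapsto j_*(Q\otimes_AL)$ on finite $A$-modules is left exact. The natural map
$E_T|_{U'}\otimes_AL\to j_*(Q\otimes_AL)$ is surjective for $L=k(t)$, so by induction on the length it is
surjective for all $L$. Therefore the functor is exact, and is isomorphic to $L\mapsto(j_*Q)\otimes_AL$.
Thus $j_*Q$ is a flat quotient of $E_T|_{U'}$ with fiber $Q'$, and $U=U'$ by maximality. \epf

Now fix forms $g=(g_1,\ldots,g_e)$ in $R[x_0,\ldots,x_N]$ of a common degree $c>0$. Let $I$ be the ideal sheaf
they generate, $\Lambda$ their zero scheme, and $h=\Delta_c^ef$. We call $q\in\QQ_e^f(T)$ {\bf transversal} to
$g$ if $\Lambda_T\subset U(q)$ and, for each $t$, the sequence $g$ is regular on $Q_t$ at all points of
$\Lambda_t$. Transversal classes form a subfunctor $\QQ_g$ of $\QQ_e^f$. We will describe it by restricting to
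the infinitesimal neighbourhoods of $\Lambda$.

Let $V_n$ be the free $\Z$-module of forms of degree $n$ in variables $y_1,\ldots,y_e$. For a sheaf $Q$ put
$\ov Q=Q/IQ$. The substitution $y_i=g_i$ gives surjections
$$\sigma_n:V_n\otimes\ov Q(-nc)\to I^nQ/I^{n+1}Q.$$
For $n\ge1$, let $Y_n(T)$ be the set of coherent quotients $Q$ of $E_T$ with $I^nQ=0$ such that

\medskip

\noindent(i) $\ov Q$ is $T$-flat, and its fibers have Hilbert polynomial $h$ and no associated points of
dimension $0$;

\noindent(ii) $\sigma_j$ is an isomorphism for all $j<n$.

\medskip

\noindent All the sheaves $Q/I^jQ$ are then flat, so these conditions are stable under base change. Reduction
modulo $I^n$ gives morphisms $Y_{n+1}\to Y_n$.

\begin{lemma}\label{tower}
Each $Y_n$ is represented by a scheme of finite type over $R$, and $Y_{n+1}\to Y_n$ is an isomorphism for $n\gg0$.
\end{lemma}

\pf By (A) and the case $e=0$ of Lemma \ref{shrink}, $Y_1$ is an open subscheme of a Quot scheme of $E/IE$.
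Suppose that $Y_n$ is representable. Let $Q_n$ be its universal quotient and $K_n$ the kernel of $E\to Q_n$,
where we omit pullbacks from the notation. As $Q_n$ is flat, $K_n$ commutes with base change. Put
$G=V_n\otimes\ov{Q_n}(-nc)$. There are natural maps
$$\beta:V_n\otimes E(-nc)\to K_n,\qquad \pi:V_n\otimes E(-nc)\to G,$$
where $\beta$ has image $I^nE$ and $\pi$ is surjective.

Over any $T\to Y_n$, liftings of $Q_n$ to $Y_{n+1}(T)$ correspond bijectively to maps $\phi:K_n\to G$ with
$\phi\beta=\pi$. Indeed, a lifting $Q$ gives $K_n\to I^nQ\cong G$. Conversely, given $\phi$, put $Q=E/\ker\phi$.
Then $\phi$ identifies the kernel of $Q\to Q_n$ with $G$. The relation $\phi\beta=\pi$ shows that this kernel is
$I^nQ$, and that the identification is inverse to $\sigma_n$. So by (C), $Y_{n+1}$ is the inverse image of the
section $\pi$ under the morphism of linear schemes over $Y_n$
$$\beta^*:\underline{\HOM}(K_n,G)\to\underline{\HOM}(V_n\otimes E(-nc),G).$$
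This proves the first assertion.

We next show that $\beta^*$ is injective on all fibers when $n\gg0$. Work over a field-valued point
$t:\spec k\to Y_n$. An element of the kernel of $\beta^*$ factors through $K_n/(IK_n+I^nE)$. Locally on
$\PP^N_k$, condition (ii) says that $Q_n$ is flat over $k[y]/(y)^n$. So the sequence
$$0\to K_n/I^nE\to E/I^nE\to Q_n\to0$$
remains exact modulo $I$, that is, $K_n/(IK_n+I^nE)=K_1/IE$. Hence the kernel of $\beta^*$ is contained in
$V_n\otimes\HOM(K_{1,t},Q_{1,t}(-nc))$, which depends only on the image of $t$ in $Y_1$.

As $Q_{1,t}$ has no associated point of dimension $0$, the group $H^0(Q_{1,t}(-j))$ vanishes for $j\gg0$.
Its vanishing for $j$ implies its vanishing for $j+1$, as one sees by multiplying by a general linear form.
Since $Y_1$ is noetherian, semicontinuity gives an integer $j_0$ with
$$H^0(Q_{1,t}(-j))=0\quad\mbox{for all }t\in Y_1\mbox{ and }j\ge j_0.\eqno(*)$$
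There is also an integer $b$ such that all $K_{1,t}(b)$ are globally generated. So $\beta^*$ is injective on
fibers once $nc\ge b+j_0$. By the Nakayama lemma it is then induced by a surjection of coherent sheaves, and so
it is a closed embedding. Thus from some point on, the $Y_n$ form a descending chain of closed subschemes of a
noetherian scheme. Such a chain is stationary. \epf

\begin{lemma}\label{algebraize}
The rule $Q\mapsto(Q/I^nQ)_n$ defines an isomorphism $\QQ_g\to\varprojlim Y_n$. Hence $\QQ_g$ is represented by a
scheme of finite type over $R$.
\end{lemma}

\pf Let $q$ be transversal. By (D), $\ov Q$ is flat and $g$ is $Q$-regular along $\Lambda_T$, which gives (ii).
The fibers of $\ov Q$ have positive depth at closed points, as those of $Q$ have depth $>e$, and they have Hilbert
polynomial $h$ by the Koszul complex. So the map is defined. Two quotients with the same image agree near
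$\Lambda_T$ by Krull's intersection theorem, so they are equivalent by Remark \ref{big}.

Both sides are Zariski sheaves, so it remains to prove surjectivity for $T=\spec A$. Let $(Q_n)$ be a compatible
system, and put $Q_0=0$. Write $\Gamma_*(F)=\bigoplus_{j\in\Z}H^0(F(j))$. By $(*)$ and flatness, the module
$\Gamma=\Gamma_*(Q_1)$ vanishes in degrees $\le-j_0$. Hence it is finitely generated over $B=A[x_0,\ldots,x_N]$.
Choose a finitely generated graded $B$-module $M$ whose sheaf is $E_T$, and put
$$M^n=\ker(M\to\Gamma_*(Q_n)),\qquad M^\infty=\bigcap_nM^n.$$
The sheaf of $M/M^n$ is $Q_n$, and $g_iM^n\subset M^{n+1}$. By (ii), $M^n/M^{n+1}$ embeds in
$V_n\otimes\Gamma(-nc)$. This has two consequences. First, in each fixed degree the chain $M^n$ is eventually
constant. Second, $\bigoplus_nM^n/M^{n+1}$, with $y_i$ acting as $g_i$, is a submodule of the noetherian
$B[y]$-module $\Gamma[y]$. So it is finitely generated, and there is an $r$ with
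$$M^{n+1}=(g)M^n+M^{n+2}\quad\mbox{for all }n\ge r.$$
By iteration $M^{n+1}=(g)M^n+M^m$ for all $m>n\ge r$. Looking at one degree at a time, we get
$M^{n+1}=(g)M^n+M^\infty$. Therefore
$$M^\infty\subset M^{n+r}\subset(g)^nM+M^\infty\quad\mbox{for all }n\ge0.$$
So the sheaf $Q$ of $M/M^\infty$ satisfies $Q/I^nQ=Q_{n+r}/I^nQ_{n+r}=Q_n$ for all $n$.

As all $Q_n$ are $T$-flat, $Q$ is $T$-flat at the points of $\Lambda_T$ [Ma, Theorem 22.1]. By (ii), $g$ is
quasi-regular on $Q_t$ at each point of $\Lambda_t$, hence regular [Ma, Theorem 16.3]. By (i), $Q_t$ then has depth
$>e$ at the closed points of $\Lambda_t$. So the open set $W$ of Lemma \ref{shrink}, taken inside the flat locus of
$Q$, contains $\Lambda_T$, and is therefore big. Finally $\Delta_c^eP_e(Q_t)=h$, so $P_e(Q_t)=f$. Thus $(W,Q|_W)$
is a transversal pair which induces $(Q_n)$. \epf

\noindent{\bf Proof of Theorem \ref{quot}}\quad
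We first show that $\QQ_g$ is an open subfunctor. Let $q\in\QQ_e^f(T)$, and suppose that $q_t$ is transversal for
some $t\in T$. Let $(A,\mm)$ be the completion of $\OO_{T,t}$. By Lemma \ref{artin}, the restriction of $q$ to each
$A/\mm^n$ is transversal. Since $\QQ_g$ is a scheme, these restrictions come from a point $q'\in\QQ_g(\spec A)$.
On $U(q_A)\cap U(q')$ the two quotients agree modulo every $\mm^n$. By Krull's theorem they agree in a
neighbourhood of the closed fiber of this open set, and such a neighbourhood is big by Remark \ref{big}. So
$q_A=q'$ is transversal. As $U(q)$ commutes with flat base change, we get $\Lambda_t\subset U(q)$. By (D) and the
properness of $\Lambda_T$, the class $q$ is transversal over a neighbourhood of $t$. Transversality over a field is
unaffected by field extensions. Hence the open set of all $t$ with $q_t$ transversal represents the condition that a
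pullback of $q$ lies in $\QQ_g$.

Next we show that the $\QQ_g$ cover $\QQ_e^f$. Let $(U,Q)$ be an admissible pair over a field $k$, and let
$Z=\PP^N_k-U$. By homogeneous prime avoidance, we can successively choose forms $g_i\in R[x_0,\ldots,x_N]$ of
positive degree, such that $g_i$ vanishes at no associated point of $Q/(g_1,\ldots,g_{i-1})Q$ and at no generic
point of $Z\cap V(g_1,\ldots,g_{i-1})$. Then $g$ is regular on $Q$, and $\Lambda_k$ misses $Z$ because $\dim Z<e$.
Replacing the $g_i$ by powers makes their degrees equal. So the Zariski sheaf $\QQ_e^f$ is covered by representable
open subfunctors, and is represented by a scheme $H$ locally of finite type over $R$.

If $k$ is infinite, the $g_i$ can instead be taken to be linear forms with coefficients in $k$. Let $G$ and $g$ be
the space of $e$-tuples of linear forms and its universal tuple. Applying Lemma \ref{algebraize} over the base $G$,
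we get a quasi-compact open subscheme $\QQ_g$ of $H\times_SG$, and we have just seen that it maps onto $H$. So $H$ is
of finite type.

Finally, take two admissible pairs over a discrete valuation ring which are equivalent over the fraction field.
They agree on the generic fiber of their common domain, and so by flatness on the whole of it. By the valuative
criterion, $H$ is separated. \epf

\rem\label{domain}
We have $U(q)\cap X_t=U(q_t)$ for all $q\in\QQ_e^f(T)$ and $t\in T$. To see this, take $R=\OO_{T,t}$, and let $x$ be
a closed point of $U(q_t)$. The depth at $x$ is $>e$, so $x$ is never among the points to be avoided in the above
choice of the $g_i$. We can therefore choose them all to vanish at $x$. The first part of the proof then gives
$x\in\Lambda_t\subset U(q)$.

\rem
For $e\ge1$ the theorem fails if associated points of dimension $e$ are allowed. Every rational section of the
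normal bundle of a hyperplane in $\PP^{e+1}$ defines a first order deformation of the hyperplane on a big open set,
so the functor would have an infinite-dimensional tangent space.

\sect{4. Scheme structures on HN strata}

Let $E$ be a coherent sheaf on $X$ and let $\tau=(f_1,\ldots,f_\ell)\in\hnt_e$. A {\bf relative HN filtration} of
$E_T$ of type $\tau$ consists of a big open set $U\subset X_T$ and coherent subsheaves
$$0=E_0\subset E_1\subset\ldots\subset E_\ell=E_T|_U,$$
such that each $E_i/E_{i-1}$ is $T$-flat, with semistable fibers of polynomial $P_e=f_i$. It restricts to an HN
filtration on each fiber, and it can be pulled back under any $T'\to T$. For $e=0$ this is the notion used in [Ni 2].

\begin{lemma}\label{hom}
Let $K$ and $Q$ be coherent sheaves on a big open set $U\subset X_T$, with $Q$ flat over $T$ and $W(Q)=U$. Suppose
that for each $t$, all slopes of $K_t$ exceed all slopes of $Q_t$. Then $\HOM(K,Q)=0$.
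\end{lemma}

\pf A map $K_t\to Q_t$ has negligible image, so it is zero, because all associated points of $Q_t$ have dimension
$>e$. We may assume that $T$ is local, with closed point $t$ and maximal ideal $\mm$. By flatness,
$\mm^nQ/\mm^{n+1}Q$ is a direct sum of copies of $Q_t$. So by induction any map $K\to Q$ has image in $\mm^nQ$ for all
$n$. By Krull's theorem it vanishes at all points of $U_t$. \epf

\begin{theorem}\label{main}
{\bf (Main Theorem)}
Let $X$ be projective over a locally noetherian scheme $S$, let $\OO_X(1)$ be relatively ample, and let $E$ be any
coherent sheaf on $X$. Let $e\ge0$ and $\tau=(f_1,\ldots,f_\ell)\in\hnt_e$.

\noindent(1) The set of $s\in S$ with $\hn(E_s)=\tau$ underlies a unique locally closed subscheme $S^\tau(E)$ of $S$
with the following property: $T\to S$ factors via $S^\tau(E)$ if and only if $E_T$ has a relative HN filtration of
type $\tau$.

\noindent(2) Any two relative HN filtrations of $E_T$ agree on a big open set.

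\noindent(3) For any $T\to S$ we have $T^\tau(E_T)=T\times_SS^\tau(E)$.
\end{theorem}

\pf We prove (1) and (2) by induction on $\ell$, for all $X$, $S$ and $E$ at once. It is enough to find a locally
closed subscheme with the universal property, since this property determines the subscheme, and its points are found by
taking $T=\spec k(s)$.

Let $f=f_1+\ldots+f_\ell$. If $E_T$ has a relative HN filtration of type $\tau$, then $T\to S$ factors via the subscheme
$S_f$ of Proposition \ref{flattening}, and further via the open subscheme of $S_f$ where $\hn(E_s)\le\tau$
(Lemma \ref{semicontinuity}). We replace $S$ by this open subscheme. If $\ell=0$, then $E$ now vanishes on a big open set.
If $\ell=1$, then $E$ is flat on a big open set, and its fibers are semistable because $m_a(\tau)=0$ for $a=\mu(f_1)$.
In both cases $S^\tau(E)=S$ works, and (2) is trivial.

Let $\ell\ge2$, so that $\deg f_\ell>e$. Put $H=Quot_e^{f_\ell}(E)$. We claim that $H\to S$ is a closed embedding.

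Take two points of $H(T)$, represented by admissible quotients $Q$ and $Q'$ on the same big open set, with kernels $K$
and $K'$. By flatness $K_t$ is the kernel of $E_t\to Q_t$. By Lemma \ref{last}, its slopes exceed $\mu(f_\ell)$, while
$Q'_t$ is semistable of slope $\mu(f_\ell)$. So $K\to Q'$ is zero by Lemma \ref{hom}, that is, $K\subset K'$. By symmetry
$K=K'$. Thus $H\to S$ is a monomorphism.

Now let $T\to S$ be the spectrum of a discrete valuation ring, and let a point of $H$ over its fraction field be given.
Extend the corresponding sheaf $Q^\natural$ to a $T$-flat quotient $Q$ of $E_T$ on $X_T$. The special fiber of $Q$ has
polynomial $P_e=f_\ell$, so it is semistable by Lemma \ref{last}. Hence it has no associated point of dimension $e$, and
$(X_T,Q)$ defines a point of $H(T)$. As $H$ is separated and of finite type, it is proper over $S$. A proper monomorphism
is a closed embedding [EGA, IV 18.12.6], which proves the claim.

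Let $(U,Q)$ represent the universal class over $H$, and let $K$ be a coherent sheaf on $X_H$ which extends the kernel of
$E_H|_U\to Q$. With $\tau'=(f_1,\ldots,f_{\ell-1})$, the inductive hypothesis lets us define
$$S^\tau(E)=H^{\tau'}(K)\subset H\subset S.$$
If $T\to S$ factors via this subscheme, then $K_T$ has a relative HN filtration of type $\tau'$, which we may take on a big
open subset of $U_T$. There $K_T$ is a subsheaf of $E_T$ with flat quotient $Q_T$, whose fibers are semistable by
Lemma \ref{last}. This gives a relative HN filtration of $E_T$ of type $\tau$.

Conversely, let $(E_i)$ be such a filtration. The fibers of $E_\ell/E_{\ell-1}$ are semistable with polynomial of degree
$>e$, so this quotient defines a morphism $T\to H$, and $E_{\ell-1}=K_T$ on a big open set. The remaining steps form a
relative HN filtration of $K_T$ of type $\tau'$. By induction $T\to H$ factors via $H^{\tau'}(K)$, and these steps are
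unique on a big open set. This proves (1) and (2). In (3), both sides have the same universal property. \epf

\begin{corollary}
{\bf (Constant HN type over a reduced base)}
If $S$ is reduced and $\hn(E_s)=\tau$ for all $s\in S$, then $E$ has a relative HN filtration of type $\tau$.
\end{corollary}

\rem\label{arbitrary}
Statements (1) and (2) hold for arbitrary $S$-schemes $T$, if the graded pieces are required to be finitely presented.
Indeed, near a point $t\in T$ we can shrink $U$ to a quasi-compact big open set, by Remark \ref{big}. The filtration then
comes from one with flat graded pieces over a scheme $T_0$ of finite type over an affine open of $S$
[EGA, IV 8.5, 11.2.6]. By Remark \ref{big}, Proposition \ref{flattening} and Lemma \ref{semicontinuity}, applied to
coherent extensions of the graded pieces, this is a relative HN filtration near the image of $t$. The theorem applies to it.

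\rem
When $E$ is flat, the filtration over $S^\tau(E)$ exists on an open set which can be read off from the fibers. For
$0<i<\ell$, the quotient $E/E_i$ defines a class $q_i$ as in Section 3. By Lemma \ref{hom} the kernels remain nested on
$\bigcap_iU(q_i)$, and by Remark \ref{domain} the fiber of this set over $s$ depends only on $E_s$. For example, let $E$ be
a vector bundle, $X/S$ smooth of relative dimension $d$, and $e=d-1$. Then the relative filtration is defined, and is a
filtration by subbundles, at every point where the HN filtration of the fiber is one.

\medskip

The infinitesimal structure of the strata has a numerical description, in which flatness does not appear. For a sheaf on
$X_A$ with $A$ artinian local, we form the Hilbert polynomial using the lengths of the cohomology modules over $A$.

\begin{proposition}\label{numerical}
Let $A$ be an artinian local ring of length $n$, and let $\spec A\to S$ send the closed point to a point of type
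$\tau=(f_1,\ldots,f_\ell)$. This morphism factors via $S^\tau(E)$ if and only if, for each $1\le i\le\ell$, the sheaf $E_A$
has a coherent quotient $Q^i$ with $P_e(Q^i)=n(f_i+\ldots+f_\ell)$.
\end{proposition}

\pf Let $k$ be the residue field, and let $A=\aaa_0\supset\ldots\supset\aaa_n=0$ be a composition series. For $F$ coherent
on $X_A$ there are surjections $F_k\to\aaa_jF/\aaa_{j+1}F$, and $F$ is $A$-flat exactly where they are all isomorphisms.
So $P_e(F)\le nP_e(F_k)$, with equality if and only if $F$ is flat on a big open set. Given a relative HN filtration, we can
therefore take for $Q^i$ any extension of $E_\ell/E_{i-1}$ to a quotient of $E_A$.

Conversely, let the $Q^i$ be given, with kernels $K^i$. The case $i=1$ shows that $E_A$ is flat and $K^1=0$ on a big open
set, to which we restrict. Let $i\ge2$ and $\mu(f_i)<a<\mu(f_{i-1})$. The $n$ sheaves
$(K^i\cap\aaa_jE_A)/(K^i\cap\aaa_{j+1}E_A)$ are subsheaves of $E_k$, and their values of $w_a$ add up to $n\,m_a(\tau)$.
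By Remark \ref{extremal}, each of them equals the step $F_{i-1}$ of the HN filtration of $E_k$ on a big open set. Taking
$j=0$ gives $Q^i_k=E_k/F_{i-1}$ there. So $P_e(Q^i)=nP_e(Q^i_k)$, and $Q^i$ is flat on a big open set. After shrinking as in
Lemma \ref{shrink}, Lemma \ref{hom} gives $K^i\subset K^{i+1}$. Hence the $K^i$ form a relative HN filtration of type $\tau$.
\epf

In the following examples the ground field is $\mathbb C$.

\exam\label{jump}
{\bf (Slope filtrations need not be flat.)}
Let $p\in\PP^2$ and $e=1$. For $t\in{\mathbb A}^1$, let $E_t$ be the kernel of the map $\OO(1)\oplus\OO\to\OO_p$ given by
$(u,v)\mapsto tu(p)+v(p)$. These sheaves form a flat torsion-free family of constant slope HN type. The maximal destabilizing
subsheaf is $I_p(1)$ for $t\ne0$ and $\OO(1)$ for $t=0$. As the Hilbert polynomials differ, these subsheaves are not the
fibers of a flat family.

\exam\label{plane}
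{\bf (Comparison with the strata of Gurjar and Nitsure.)}
Again let $e=1$. Let $F$ be the rank $2$ vector bundle on $\PP^2$ given by the non-split extension
$$0\to\OO\to F\to I_p(-1)\to0.$$
This is its slope HN filtration; call the type $\tau$. Let $E$ be the deformation of $F$ over
$S=\spec{\mathbb C}[\epsilon]/(\epsilon^2)$ with class $\xi\in\EXT^1(F,F)$. On $U=\PP^2-\{p\}$, the obstruction to lifting
the subbundle $\OO$ lies in $H^1(U,\OO(-1))$. It is the restriction of the image of $\xi$ in $H^1(\PP^2,\OO(-1))=0$. So $\OO$
lifts to a line subbundle $L$ of $E$ on $U_S$, and $S^\tau(E)=S$ for every $\xi$.

On the other hand, $H^1(F)\cong H^1(I_p(-1))$ is one-dimensional. The map $\EXT^1(F,F)\to H^1(F)$ is onto, because
$\EXT^2(I_p(-1),F)$ is dual to $\HOM(F,I_p(-4))=0$. Choose $\xi$ with nonzero image. Then the section of $F$ does not lift to
$E$. As sections of $E$ extend across $p$, the line bundle $L$ is non-trivial. It is classified by a nonzero element of the vector
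space $H^1(U,\OO)$, so none of its positive powers is trivial. Since $H^1(\PP^2,\OO)=0$, none of them prolongs to $\PP^2_S$.
(The existence of such line bundles on $U_S$ was observed by Fakhruddin; see [G-N 2, Section 2].) So for this $\xi$ the stratum of
[G-N 2] is the reduced point, while ours is all of $S$.

\exam
{\bf (Nef is not enough.)}
Let $C$ be an elliptic curve, $N\in{\rm Pic}^0(C)$ an element of infinite order, and $\pi:Y=\PP(\OO\oplus N)\to C$. The two
disjoint sections $C_0,C_\infty$ have self-intersection $0$, and $\OO(C_0-C_\infty)=\pi^*N^{\pm1}$. The line bundle $L=\OO(C_0)$
is nef. The sections are the only irreducible curves of $L$-degree $0$: any other would dominate $C$ and miss both sections, so
$\pi^*N$ would be trivial on it, and $N$ would be torsion.

Fix $p\notin C_0\cup C_\infty$. For $M\in{\rm Pic}^0(C)$, trivialized at $\pi(p)$, let $E_M$ be the kernel of the sum of
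evaluations $\OO\oplus\pi^*M\to\OO_p$. This is a flat family of torsion-free sheaves of rank $2$, with
$\chi(E_M\otimes L^\lambda)=-1$. Call $E_M$ unstable if it has a rank $1$ subsheaf $F$ with $\chi(F\otimes L^\lambda)>-1/2$ for
$\lambda\gg0$. Write $F=A\otimes I_Z$ with $A$ invertible and $Z$ finite. Then $A^{-1}$ is numerically equivalent to an effective
divisor, and by Riemann-Roch the inequality holds exactly when $A\cdot L=0$ and $Z$ is empty. A nonzero map from such an $A$ to
$\OO$ or to $\pi^*M$ vanishes only along the two sections. So $A$ embeds in $E_M$ exactly when it has nonzero maps to both, and
such an $A$ exists exactly when $M$ is a power of $N$. The unstable locus is thus countably infinite, and is not even constructible.

\sect{5. Moduli stack $Coh_{X/S}^{\tau}$}

Let $Coh_{X/S}$ be the stack of flat, finitely presented families of sheaves on $X/S$. It is algebraic and locally of finite type
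over $S$ (see [St], chapter `Quot and Hilbert Spaces'). For $\tau\in\hnt_e$, let $Coh_{X/S}^\tau(T)$ be the full subcategory of
$Coh_{X/S}(T)$ formed by the families which have a relative HN filtration of type $\tau$.

\begin{theorem}
For every $e\ge0$ and $\tau\in\hnt_e$, the $S$-groupoid $Coh_{X/S}^\tau$ is a locally closed substack of $Coh_{X/S}$. In particular
it is algebraic. For fixed $e$ these substacks partition the points of $Coh_{X/S}$, and each of them is a substack of one of the
strata for $e+1$.
\end{theorem}

\pf Let $E$ be a family over a locally noetherian scheme $T$. By Theorem \ref{main} and Remark \ref{arbitrary}, the fiber product of
$T$ and $Coh_{X/S}^\tau$ over $Coh_{X/S}$ is the locally closed subscheme $T^\tau(E)$. By Theorem \ref{main}(3), these subschemes
descend from a smooth atlas to a locally closed substack $\mathcal Z$. Every family comes, Zariski locally, from a noetherian base.
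So a family lies in $\mathcal Z$ if and only if it has a relative HN filtration of type $\tau$ Zariski locally on its base.

Such local filtrations glue. To see this, take them to be pulled back from filtrations over noetherian bases whose quotients
$E_\ell/E_i$, for $0<i<\ell$, are admissible. Locally, any two of them come from a common noetherian base, where they agree on their
common domain by Theorem \ref{main}(2) and admissibility. Hence $Coh_{X/S}^\tau=\mathcal Z$.

Each sheaf over a field has exactly one type, which gives the partition. Finally, take a relative HN filtration for $e$. Remove the
closure of the support of the first piece if $\deg f_1=e$, and merge the consecutive pieces whose slopes become equal when the terms
of degree $e$ are deleted. The removed set has fibers of dimension $\le e$, since outside the given big open set everything has fiber
dimension $<e$. The result is a relative HN filtration for $e+1$, whose type depends only on $\tau$. \epf

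\rem
For the bundle $F$ of Example \ref{plane}, the stack $Coh_{\PP^2}$ is smooth at $F$, because $\HOM(F,F(-3))=0$. But
$Coh_{\PP^2}^\tau$ is not reduced at $F$. Indeed, for a family of bundles of constant type over a reduced base, the determinant of the
first HN step has a positive power which prolongs to a line bundle [G-N 2, Corollary 1.3]. If $Coh_{\PP^2}^\tau$ had a reduced smooth
chart at $F$, the deformation $\xi$ would lift to it, and a positive power of $L$ would prolong.

\bigskip\bigskip

\centerline{\large\bf References}

\bigskip

\parindent 0pt
\parskip 4pt

[EGA] Grothendieck, A. and Dieudonn\'e, J. : {\it `\'El\'ements de g\'eom\'etrie alg\'ebrique.'}
Publ. Math. I.H.E.S. (1960--67).

[G-N 1] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan stratification for families of
principal bundles and $\Lambda$-modules. Proc. Indian Acad. Sci. Math. Sci. 124 (2014).

[G-N 2] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan stratification for families of
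principal bundles in higher dimensions. arXiv:1505.02236.

[G-N 3] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal bundles in higher
dimensions and arbitrary characteristics. arXiv:1605.08997.

[H] Halpern-Leistner, D. : On the structure of instability in moduli theory. arXiv:1411.0627.

[Ho] Hoskins, V. : Stratifications for moduli of sheaves and moduli of quiver representations.
arXiv:1407.4057.

[Hu-Le] Huybrechts, D. and Lehn, M. : {\it `The Geometry of Moduli Spaces of Sheaves.'}
Second edition, Cambridge Univ. Press (2010).

[Ko 1] Koll\'ar, J. : Flatness criteria. J. Algebra 175 (1995), 715--727.

[Ko 2] Koll\'ar, J. : {\it `Families of Varieties of General Type.'} Cambridge Univ. Press (2023).

[Ma] Matsumura, H. : {\it `Commutative Ring Theory.'} Cambridge Univ. Press (1986).

[M-P-T] M\'egy, D., Pavel, M. and Toma, M. : Semistability conditions defined by ample classes.
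arXiv:2402.07758.

[Ni 1] Nitsure, N. : Construction of Hilbert and Quot schemes. In {\it `Fundamental Algebraic
Geometry'}, Math. Surveys and Monographs 123, American Math. Soc. (2005).

[Ni 2] Nitsure, N. : Schematic Harder-Narasimhan stratification. Internat. J. Math. 22 (2011);
arXiv:0909.0891.

[O-S] Olsson, M. and Starr, J. : Quot functors for Deligne-Mumford stacks.
Comm. Algebra 31 (2003), 4069--4096.

[Ru] Rudakov, A. : Stability for an abelian category. J. Algebra 197 (1997), 231--245.

[SGA 2] Grothendieck, A. : {\it `Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux.'} North-Holland (1968).

[Sh] Shatz, S.S. : The decomposition and specialization of algebraic families of vector bundles.
Compositio Math. 35 (1977), 163--187.

[St] The Stacks Project Authors : {\it `The Stacks Project.'} {\tt stacks.math.columbia.edu}

\end{document}
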